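# The mean field equation of Choquard type: degree formula and solvability at the resonant parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Leray–Schauder degree of the mean field equation with a nonlocal exponential nonlinearity of Choquard type, on closed surfaces and on planar domains. In contrast with the classical equation, solutions with $m\ge2$ bubbles can blow up only as $\rho\downarrow 8\pi m$, whatever the geometry and the coefficients. Hence compactness, the degree formula and existence also hold at $\rho=16\pi,24\pi,\dots$. In particular, the variational equation is solvable on every closed oriented surface for every positive $\rho\neq8\pi$, and the exception is necessary. We also prove sharp pointwise blow-up estimates and the sharp $\sup+\inf$ inequality.

## 1. Introduction

Throughout,
$$0<\mu<2,\qquad \lambda=1-\frac\mu4,\qquad \gamma=\frac{4(2-\mu)}{\pi},\qquad If(x)=\int_{\mathbb R^2}\frac{f(y)}{|x-y|^\mu}\,dy .$$

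### 1.1 Previous results

For the classical equation
$$-\Delta u=\rho\Big(\frac{he^u}{\int he^u}-1\Big)\tag{1}$$
on a closed surface $M$, the works of Brezis–Merle [BM], Li–Shafrir [LS] and Li [Li] give compactness for $\rho\notin8\pi\mathbb N$. Chen and Lin [CL2, CL3] proved that the degree is $\binom{m-\chi(M)}{m}$ for $8\pi m<\rho<8\pi(m+1)$, also for the Dirichlet problem. Djadli [D] proved existence on every closed surface for $\rho\notin8\pi\mathbb N$. The results at $\rho=8\pi m$ require extra conditions on $h$ and the curvature, because the leading term of $\rho_n-8\pi m$ along a blow-up sequence can have either sign or vanish [CL2, AB].

Motivated by this degree theory, Gluck [G2] began the blow-up analysis of
$$-\Delta u=V\,e^{\lambda u}\,I[e^{\lambda u}\mathbf 1_\Omega]\quad\text{in }\omega\subset\Omega\subset\mathbb R^2,\qquad \int_\Omega e^u\le C_0.\tag{2}$$
He proved a Brezis–Merle alternative, quantization of interior blow-up masses in $8\pi\mathbb N$, and the inequality $\max_Ku+C_1\inf_\omega u\le C$ for every $C_1>1$.

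Entire solutions are classified in [G1], and Gao, Li and Ma [GLM] proved their nondegeneracy. Battaglia and Luo [BL] constructed concentrating solutions of the Dirichlet problem, with one peak for all $\mu$ and with several peaks for $\mu>1/2$. To my knowledge, no global compactness theorem, degree formula, or existence theorem for general supercritical $\rho$ was known.

### 1.2 New results

Let $M$ be one of the following:

- a closed connected oriented Riemannian surface of area $1$, with geodesic distance $d$;
- the closure of a smooth bounded planar domain, with $d(x,y)=|x-y|$.

Let $V\in C^2(M)$ be positive. Let $k(x,y)=a(x,y)d(x,y)^{-\mu}$, where $a$ is positive, symmetric and Lipschitz on $M\times M$, and is $C^{1,1}$ near the diagonal. For $\rho>0$ put
$$\mathcal K\phi=\int_Mk(\cdot,y)\phi(y)\,dy,\qquad Z(u)=\int_MVe^{\lambda u}\mathcal K[e^{\lambda u}],\qquad f_\rho[u]=\frac{\rho\,Ve^{\lambda u}\mathcal K[e^{\lambda u}]}{Z(u)} .$$
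We study, in the two cases respectively,
$$-\Delta u=f_\rho[u]-\rho,\ \ \int_Mu=0,\qquad\text{or}\qquad-\Delta u=f_\rho[u],\ \ u|_{\partial M}=0.\tag{$E_\rho$}$$
Let $E$ be the space of continuous functions with zero mean, respectively zero boundary values, and let $G$ be the Green function. Solutions are the fixed points in $E$ of the compact map $T_\rho u=\int G(\cdot,y)f_\rho[u](y)\,dy$. They belong to $C^1(M)$. The problem is variational when $V$ is constant.

The intervals
$$\mathcal R_0=(0,8\pi),\qquad \mathcal R_m=(8\pi m,\,8\pi(m+1)]\quad(m\ge1)$$
cover $(0,\infty)\setminus\{8\pi\}$. Note that right endpoints are included for $m\geq 1$.

**Theorem A.**

1. The solutions of $(E_\rho)$ are uniformly bounded for $\rho$ in any compact subset of $\mathcal R_m$.
2. For every $\rho\in\mathcal R_m$, the Leray–Schauder degree of $\mathrm{Id}-T_\rho$ on large balls is
$$d_\rho=\binom{m-\chi(M)}{m}=\frac1{m!}\prod_{j=1}^m\big(j-\chi(M)\big).$$
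3. Suppose that $\chi(M)\le0$, or that $M$ is closed and $V$ is constant. Then $(E_\rho)$ has a solution for **every** positive $\rho\ne8\pi$.
4. On the round sphere with $V=1$, there is an admissible $k$ for which $(E_{8\pi})$ has no solution. On the disc with $V=a=1$, there is no solution for $\rho\ge8\pi$.

The resonant values are reached through the following description of blow-up. Put $h(x)=V(x)a(x,x)$.

**Theorem B.** Let $u_n$ solve $(E_{\rho_n})$, with $\rho_n$ bounded and $\|u_n\|_\infty\to\infty$. Along a subsequence the following hold.

1. There are distinct interior points $p_1,\dots,p_m$, $m\geq1$, such that $f_{\rho_n}[u_n]\rightharpoonup8\pi\sum\delta_{p_i}$. The $u_n$ are locally bounded away from these points.
2. There are local maximum points $x_{i,n}\to p_i$ such that the scales $\varepsilon_i=\varepsilon_{i,n}$ defined by
$$h(x_{i,n})\,\rho_nZ(u_n)^{-1}e^{2\lambda u_n(x_{i,n})}\,\varepsilon_i^{4-\mu}=\gamma$$
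tend to $0$ and are mutually comparable. In a fixed neighbourhood of $p_i$, with $r=d(x,x_{i,n})$,
$$\big|u_n(x)-u_n(x_{i,n})+2\log(1+r^2/\varepsilon_i^2)\big|\le C(\varepsilon_i+r)^{\mu/2}.\tag{3}$$
3. We have
$$\rho_n-8\pi m=\frac{16\pi\mu}{(2-\mu)(4-\mu)}\sum_{i\ne j}\frac{V(p_i)\,k(p_i,p_j)}{\sqrt{h(p_i)h(p_j)}}\,(\varepsilon_i\varepsilon_j)^{\mu/2}+o(\varepsilon_1^\mu),\tag{4}$$
where the sum is over ordered pairs. In particular, if $m\ge2$ then $\rho_n>8\pi m$ for all large $n$.

The method also sharpens the local results of [G2]. We consider solutions of (2) in $C^1(\omega)$; this regularity is proved for distributional solutions in [G2, Proposition 2.3].

**Theorem C.** Assume $C_0^{-1}\le V\le C_0$ and $[V]_{C^{0,\tau}(\omega)}\le C_0$, where $0<\tau\le1$.

1. For compact $K\subset\omega$, every solution of (2) satisfies
$$\max_Ku+\inf_\omega u\le C(\mu,\tau,C_0,K,\omega).$$
2. Let $\tau=1$ and $\overline B_R\subset\omega$, and let $(u_n,V_n)$ satisfy these hypotheses. Suppose that $\max_{\overline B_R}u_n=u_n(x_n)\to\infty$, that $u_n\to-\infty$ locally uniformly in $\overline B_R\setminus\{0\}$, and that $\operatorname{osc}_{\partial B_R}u_n\le C$. Then $\int_{B_R}(-\Delta u_n)\to8\pi$. Moreover (3) holds on $B_{R/2}(x_n)$, with scale given by $V_n(x_n)e^{2\lambda u_n(x_n)}\varepsilon^{4-\mu}=\gamma$.

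These are the nonlocal counterparts of [BLS, CL1] and of [Li]. The entire solutions show that the coefficient $1$ of $\inf u$ cannot be lowered.

**Method.** Equation $(E_\rho)$ controls the total mass, but it does not supply the bound on $\int e^u$ assumed in (2). So the results of [G2] do not apply to it, and we start again from the total mass.

The main tool is a Pohozaev identity on $M\times M$. It gives compactness uniformly along a homotopy to $\mu=0$, where the equation is (1). It also explains (4): the mass that a bubble generates by itself enters the identity with weight $2$, while the mass induced by other bubbles enters with weight $2/\lambda>2$.

The symmetrization of the Green function is borrowed from the local theory, see [OS]. The linearization in Section 4 follows the approach of [CL2, Z]. The formal limit $\mu\to0$ is noted in [GLM, GM].

## 2. Preliminaries

### 2.1 The bubble

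Write $\langle y\rangle=(1+|y|^2)^{1/2}$ and
$$U=-2\log(1+|y|^2),\qquad g=e^{\lambda U}=\langle y\rangle^{\mu-4},\qquad F=-\Delta U=8\langle y\rangle^{-4}=\gamma\,g\,Ig .$$
We use two known results.

**Classification** [G1]. The distributional solutions of $-\Delta v=\gamma e^{\lambda v}I[e^{\lambda v}]$ in $\mathbb R^2$ with $\int e^v<\infty$ are the functions $U(s(\cdot-y_0))+2\log s$, with $s>0$ and $y_0\in\mathbb R^2$.

**Nondegeneracy** [GLM, Theorem 1.1]. If $\langle y\rangle^{-2}\psi\in L^2(\mathbb R^2)$ and
$$-\Delta\psi=\lambda\gamma\big(g\psi\,Ig+g\,I[g\psi]\big),\tag{5}$$
then $\psi$ is a linear combination of $y_1\langle y\rangle^{-2}$, $y_2\langle y\rangle^{-2}$ and $(1-|y|^2)\langle y\rangle^{-2}$. In particular, $\psi(0)=0$ and $\nabla\psi(0)=0$ force $\psi=0$.

### 2.2 Charts

A *chart* is a small conformal chart, with metric $e^{2\varphi}|dx|^2$. Its image is a disc or, at a boundary point, a half disc $\{|x|<r,\ x_2\ge0\}$. In a chart,
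$$d(x,y)=b(x,y)|x-y|,\qquad 0<b\in C^{1,1},\qquad b(x,x)=e^{\varphi(x)}.\tag{6}$$
Indeed, on a closed surface $d^2$ is smooth and symmetric near the diagonal. So $d^2-e^{2\varphi((x+y)/2)}|x-y|^2$ vanishes there to fourth order. On a domain, $b=|\int_0^1\Phi'(y+s(x-y))\,ds|$, where $\Phi$ is the inverse of the chart.

We use the standard bounds
$$-C\le G\le\frac1{2\pi}\log\frac1d+C,\qquad|\nabla_xG|\le \frac Cd.\tag{7}$$
In an interior chart, $G+\frac1{2\pi}\log|x-y|$ is smooth. In a boundary chart, $G+\frac1{2\pi}\log|x-y|-\frac1{2\pi}\log|x-\bar y|$ has bounded gradient, by odd reflection.

### 2.3 A Pohozaev identity

For a solution $u$, write $f=f_\rho[u]$ and $w=u-c$, where $e^{2\lambda c}=Z(u)/\rho$. Then $f=Ve^{\lambda w}\mathcal K[e^{\lambda w}]$. The measure
$$d\Pi=k(x,y)e^{\lambda w(x)}e^{\lambda w(y)}\,dx\,dy$$
on $M\times M$ is symmetric, and both its marginals equal $f/V$. For a vector field $X$, let $D_X=X(x)\cdot\nabla_x+X(y)\cdot\nabla_y$.

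**Lemma 1.** Let $X$ be a smooth vector field tangent to $\partial M$, and let $Y=VX$. Then
$$\frac12\iint D_XG(x,y)\,f(x)f(y)=-\frac1{2\lambda}\iint\Theta\,d\Pi,\tag{8}$$
where $\Theta=\operatorname{div}Y(x)+\operatorname{div}Y(y)+D_Y\log k$.

*Proof.* By the symmetry of $G$, the left side equals $\int f\,X\cdot\nabla u$. By the symmetry of $k$, this equals
$$\frac1{2\lambda}\iint k\,D_Y\big(e^{\lambda w(x)}e^{\lambda w(y)}\big).$$
Insert a cutoff $\eta(d/s)$ that vanishes for $d\le s$ and equals $1$ for $d\ge2s$, and integrate by parts. Tangency removes the boundary terms. By (6), $|D_Yd|\le Cd$. Hence $\Theta$ is bounded, and the derivative of the cutoff contributes $O(\Pi\{d\le2s\})$. Let $s\to0$. ∎

For $t\in[0,1]$, let $(E_\rho^t)$ be the problem in which $(\mu,\lambda,V,k)$ is replaced by $(t\mu,\ 1-t\mu/4,\ V^t,\ k^t)$. Lemma 1 holds for these data too. At $t=0$ the nonlinearity is $\rho e^u/\int e^u$.

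## 3. Concentration along the homotopy

**Proposition 2.** Let $u_n$ solve $(E^{t_n}_{\rho_n})$, with $t_n\to t\in[0,1]$, $\rho_n$ bounded and $\|u_n\|_\infty\to\infty$. Along a subsequence there is a finite nonempty set $S$ of interior points such that
$$f_n\rightharpoonup8\pi\sum_{p\in S}\delta_p,\qquad c_n\to\infty,$$
and $u_n$ is locally bounded on $M\setminus S$.

*Proof.* Denote the data by $\mu_n,\lambda_n,V_n,k_n$, and let $\mu_n\to\mu_*$, $\lambda_n\to\lambda_*$. We may assume $f_n\rightharpoonup\nu$ on $M$.

By (7), $u_n\ge-C$, and therefore $c_n\ge-C$. The mass of $\Pi_n$ is bounded, and $k_n\ge C^{-1}r^{-\mu_n}$ on $B_r(x)\times B_r(x)$. Thus
$$\int_{B_r(x)}e^{\lambda_nw_n}\le Cr^{\mu_n/2},\qquad\int_Me^{\lambda_nw_n}\le C.\tag{9}$$

*Step 1: regular points.* Fix $q>2$ with $\mu q/(q-1)<2$, and let $S=\{p:\nu(\{p\})\ge2\pi/q\}$. This set is finite. If $p\notin S$, choose $B=B_{8r}(p)$ such that $\int_Bf_n\le2\pi/q$ for large $n$. As in [BM], (7) and Jensen's inequality give
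$$e^{qu_n(x)}\le C\Big(\int_Bf_n\Big)^{-1}\int_B\frac{f_n(y)}{d(x,y)}\,dy\qquad\text{for }x\in B_{4r}(p).$$
So $e^{\lambda_nw_n}$ is bounded in $L^q(B_{4r}(p))$. By Hölder's inequality and (9), $\mathcal K_n[e^{\lambda_nw_n}]$ is bounded on $B_{2r}(p)$. Hence $f_n$ is bounded in $L^q(B_{2r}(p))$, and $u_n$ is bounded on $B_r(p)$. We conclude that $S\ne\emptyset$ and that
$$|u_n|\le C,\qquad f_n\le Ce^{-\lambda_nc_n}\qquad\text{locally on }M\setminus S.\tag{10}$$

*Step 2: the mass of an atom.* Let $p\in S$ and $\sigma=\nu(\{p\})>0$. Put $\iota=1$ if $p$ is interior and $\iota=0$ otherwise.

In a chart centred at $p$, let $O_r=\{|x|<r\}$ and $s=r^{1/4}$. Take $X=\eta(|x|/r)\,x$, where $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. This field is tangent to $\partial M$, satisfies $|X|\le Cr$, and is Lipschitz uniformly in $r$. Note that
$$D_X\log|x-y|=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2},$$
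and that the same formula holds with $\bar y$ in place of $y$. By Section 2.2, uniformly in $n$ and small $r$:

- $D_XG$, $D_Y\log k_n$ and $\operatorname{div}Y$ are bounded.
- On $O_r\times O_r$ they equal $-\iota/2\pi$, $-\mu_nV_n(p)$ and $2V_n(p)$ respectively, up to $O(r)$.
- Outside $O_s\times O_s$, the first two are $O(r/s)$.

Write $A\approx B$ if $\lim_{r\to0}\limsup_n|A-B|=0$. Since $\nu(\overline O_s\setminus\{p\})\to0$, we have $\int_{O_r}f_n\approx\sigma$ and $\int_{O_s\setminus O_r}f_n\approx0$. So $(O_s\times O_s)\setminus(O_r\times O_r)$ has measure $\approx0$ for both $f_n\otimes f_n$ and $\Pi_n$. Identity (8) therefore gives
$$\frac{\iota\sigma^2}{4\pi}\approx\frac{2\sigma}{\lambda_*}-\frac{\mu_*}{2\lambda_*}V_n(p)\,\Pi_n(O_r\times O_r).$$
If $\mu_*=0$, the last term vanishes. If $\mu_*>0$, then (9) gives
$$\Pi_n\big(O_r\times(M\setminus O_s)\big)\le Cr^{\mu_n/2}s^{-\mu_n}\approx0,$$
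so $V_n(p)\Pi_n(O_r\times O_r)\approx\sigma$. In both cases
$$\frac{\iota\sigma^2}{4\pi}=\frac{4-\mu_*}{2\lambda_*}\,\sigma=2\sigma .$$
Hence $p$ is interior and $\sigma=8\pi$.

*Step 3: no residual mass.* Near $p\in S$, the lower semicontinuity of $G(x,\cdot)$ gives $\liminf u_n(x)\ge-4\log d(x,p)-C$. Since $4\lambda_*>2$, Fatou's lemma shows that $\int e^{\lambda_nu_n}\to\infty$. By (9), $c_n\to\infty$. By (10), $\nu$ is supported on $S$. ∎

## 4. A quantitative estimate for one bubble

For $H\in L^1\cap L^\infty(\mathbb R^2)$ put
$$PH(y)=\frac1{2\pi}\int\log\frac{|z|}{|y-z|}\,H(z)\,dz .$$
Then $-\Delta PH=H$ and $PH(0)=0$. The operator $P$ maps bounded subsets of $L^1\cap L^\infty$ to precompact subsets of $C^1_{\rm loc}$. On such bounded subsets,
$$|PH(y)|\le\frac{\|H\|_1}{2\pi}\log(1+|y|)+C,\tag{11}$$
and, for $H\ge0$ and $L\ge1$,
$$PH(y)\le-\frac1{2\pi}\Big(\int_{B_L}H-\int_{\mathbb R^2\setminus B_L}H\Big)\log(1+|y|)+C_L.\tag{12}$$
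Both follow from
$$\Big|\log\frac{|z|}{|y-z|}\Big|\le\log(1+|y|)+\log(1+|z|^{-1})+\log(1+|y-z|^{-1}).$$
For (12) one also uses $|z|/|y-z|\le4L/(1+|y|)$ when $|z|\le L$ and $|y|\ge2L$.

We also have
$$I[\langle\cdot\rangle^sg](y)\le C\langle y\rangle^{s-\mu}\qquad(0\le s<2).\tag{13}$$
Indeed, the region $|z|\le2\langle y\rangle$ contributes at most $C\langle y\rangle^sIg(y)$, and the rest contributes at most $C\langle y\rangle^{s-2}$.

**Proposition 3.** Let $0<\theta\le\mu/2$, $\ell=\ell_n\to\infty$ and $v_n\in C^1(\overline B_\ell)$. Put $g_n=e^{\lambda v_n}\mathbf 1_{B_\ell}$ and
$$F_n(y)=g_n(y)\Big(\gamma\int\frac{\alpha_n(y,z)}{|y-z|^\mu}\,g_n(z)\,dz+e_n(y)\Big).$$
Assume that, for $y,z\in B_\ell$:

- **(H1)** $\alpha_n\ge1/C$, $\ |\alpha_n-1|\le C\ell^{-\theta}(|y|+|z|)^\theta$, and $0\le e_n\le C\ell^{-\theta}$;
- **(H2)** $|\nabla(v_n-PF_n)|\le C/\ell$;
- **(H3)** $v_n\le C$, $\ v_n(0)=0$, $\ \nabla v_n(0)=0$, and $\limsup\int F_n\le8\pi$.

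Then, for large $n$,
$$|v_n-U|\le C\ell^{-\theta}\langle y\rangle^\theta\ \text{ on }B_\ell,\qquad\|F_n-F\|_{L^1(\mathbb R^2)}\le C\ell^{-\theta}.$$

*Proof.* It suffices to prove this along a subsequence of any given subsequence.

*Step 1: convergence.* As in (9), $\int_{B_s(y)}g_n\le Cs^{\mu/2}$ for all balls. Summing over dyadic annuli gives
$$\int_{|z-y|>s}\frac{g_n(z)}{|y-z|^\mu}\,dz\le Cs^{-\mu/2}.\tag{14}$$
Hence $F_n$ is bounded in $L^1\cap L^\infty$. By (H2) we may assume $v_n\to v$ in $C^1_{\rm loc}$. By (14), $F_n\to F_*:=\gamma e^{\lambda v}I[e^{\lambda v}]$ locally uniformly. The kernel of $P$ tends to $0$ as $|z|\to\infty$, so $v=PF_*$.

We claim that $\int F_*>4\pi$. Otherwise (11) gives $e^{\lambda v}\ge C^{-1}\langle y\rangle^{-2\lambda}$. Then $I[e^{\lambda v}]\ge C^{-1}\langle y\rangle^{2-2\lambda-\mu}$, and so $F_*\ge C^{-1}\langle y\rangle^{-2}$. This contradicts $F_*\in L^1$.

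By the claim and (12), $\int e^v<\infty$. The classification and (H3) give $v=U$, and thus $U=PF$.

Since $\int F=8\pi$, (H3) now implies $F_n\to F$ in $L^1$. Fix $\kappa>0$ with $\mu+2\kappa\le2$ and $\theta+3\kappa\le2$. By (12) and (H2), for large $n$,
$$g_n\le C\langle y\rangle^\kappa g.\tag{15}$$

*Step 2: the rate.* Let $N_n=\max_{\overline B_\ell}\langle y\rangle^{-\theta}|v_n-U|$. Then
$$|g_n-g|\le C(N_n+\ell^{-\theta})\langle y\rangle^{\theta+\kappa}g\quad\text{on }\mathbb R^2 .$$
On $B_\ell$ this follows from (15) and the mean value theorem, and outside $B_\ell$ from $\langle y\rangle\ge\ell$. By (H1), (13) and (15),
$$F_n-F=\gamma(g_n-g)Ig_n+\gamma g\,I[g_n-g]+O\big(\ell^{-\theta}\langle y\rangle^{-2-\kappa}\big).\tag{16}$$
Using (13) again,
$$|F_n-F|\le C(N_n+\ell^{-\theta})\langle y\rangle^{-2-\kappa}.\tag{17}$$
It remains to show that $N_n\le C\ell^{-\theta}$.

Suppose instead that $N_n\ell^\theta\to\infty$, and put $\psi_n=(v_n-U)/N_n$. By (H2), (11) and (17),
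$$|\psi_n|\le C\log(2+|y|)+o(1)\langle y\rangle^\theta\quad\text{on }B_\ell,$$
and $\psi_n$ is precompact in $C^1_{\rm loc}$. The maximum defining $N_n$ is therefore attained in a fixed ball. So a subsequence of $\psi_n$ converges to a function $\psi\ne0$ of at most logarithmic growth, with $\psi(0)=0$ and $\nabla\psi(0)=0$.

Since $v_n\to U$ locally, $(g_n-g)/N_n\to\lambda g\psi$ pointwise. Dominated convergence in (16) shows that $\psi$ solves (5). This contradicts nondegeneracy. ∎

## 5. Proof of Theorem B

Part 1 is Proposition 2 with $t_n=1$. In this section $\theta=\mu/2$, and we often omit the index $n$.

### 5.1 The pointwise estimate

Let $x_{i,n}$ maximize $w_n$ on a small closed ball about $p_i$. Then $w_n(x_{i,n})\to\infty$, since otherwise $f_n$ would be bounded near $p_i$ along a subsequence. Also $x_{i,n}\to p_i$, because $w_n\to-\infty$ locally uniformly off $S$.

Translate and dilate a fixed chart so that $x_{i,n}=0$ and $\varphi(0)=0$. Let $D_i=\{|x|<r_0\}$. Here $r_0$ is small and fixed, so that the doubled discs are disjoint and $w_n\le w_n(0)$ on $D_i$. Set
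$$\ell=r_0/\varepsilon_i,\qquad v_n(y)=w_n(\varepsilon_iy)-w_n(0),\qquad F_n(y)=\varepsilon_i^2\,(e^{2\varphi}f_n)(\varepsilon_iy)\,\mathbf 1_{B_\ell}(y).$$
By the definition of $\varepsilon_i$, the function $F_n$ has the form in Proposition 3, with
$$\alpha_n(y,z)=\frac{A(\varepsilon_iy,\varepsilon_iz)}{A(0,0)},\qquad A(x,x')=V(x)\,(ab^{-\mu})(x,x')\,e^{2\varphi(x)+2\varphi(x')}.$$

The term $e_n$ comes from $\int_{M\setminus D_i}k(x,\cdot)e^{\lambda w_n}$, which is bounded on $D_i$ by (9) and (10). Thus $0\le e_n\le C\varepsilon_i^2e^{\lambda w_n(0)}\le C\varepsilon_i^{\mu/2}$, and (H1) holds.

By Section 2.2 and (10), the function $u_n+\frac1{2\pi}\int_{D_i}\log|\cdot-x'|\,f_n(x')$ has bounded gradient on $D_i$. This is (H2). Hypothesis (H3) is clear.

Proposition 3 gives (3), since $d(x,0)=|x|(1+O(|x|))$. Now evaluate (3) on $\partial D_i$, where $w_n=-c_n+O(1)$, and use $w_n(0)=-2\log\varepsilon_i+O(1)$. We find that every $\varepsilon_i$ is comparable to $\varepsilon:=e^{-c_n/2}$. This proves part 2.

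### 5.2 Estimates for $\Pi$

*Interaction of two bubbles.* We have $\int g=2\pi/(2-\mu)$. By (3) and dominated convergence,
$$A_i:=\int_{D_i}e^{\lambda w}=(1+o(1))\Big(\frac{16\pi}{(2-\mu)h(p_i)}\Big)^{1/2}\varepsilon_i^{\mu/2},\tag{18}$$
and $A_i^{-1}e^{\lambda w}\mathbf 1_{D_i}\rightharpoonup\delta_{p_i}$. Hence, for $j\ne i$,
$$\Pi(D_i\times D_j)=(k(p_i,p_j)+o(1))A_iA_j,\qquad\iint_{D_i\times D_j}|x|\,d\Pi=o(\varepsilon^\mu).\tag{19}$$

*The exterior.* Let $M_0=M\setminus\bigcup D_i$. Away from $S$ we have $e^{\lambda w}\le C\varepsilon^{2-\mu/2}$. With (18), this gives $\mathcal K[e^{\lambda w}]\le C\varepsilon^{\mu/2}$ on $M_0$. Therefore
$$\int_{M_0}f+\Pi(M_0\times M)=O(\varepsilon^2)=o(\varepsilon^\mu).\tag{20}$$

*Self-interaction.* Call a function on $D_i\times D_i$ *negligible* if it is the sum of two terms:

- a term that is $O(|x|+|y|)$ and odd under $(x,y)\mapsto(-x,-y)$;
- a term that is $O(|x|^2+|y|^2)$.

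Put $V_0=V(x_{i,n})$. In the rescaled variables $(y,z)\in B_\ell\times B_\ell$, Proposition 3 gives
$$V_0\,d\Pi=\Big(1+O\big(\varepsilon^\theta(\langle y\rangle^\theta+\langle z\rangle^\theta)\big)\Big)\frac{\gamma\,g(y)g(z)}{|y-z|^\mu}\,dy\,dz.$$
The leading measure is even, and its marginals are at most $F$. So every negligible function $q$ satisfies
$$\Big|\iint_{D_i\times D_i}q\,d\Pi\Big|\le C\varepsilon^{1+\theta}\int\langle y\rangle^{1+\theta}F=O(\varepsilon^{1+\mu/2})=o(\varepsilon^\mu).\tag{21}$$
Both the convergence of the integral and the last equality use $\mu<2$.

Define
$$\sigma_i=\int_{D_i}f,\qquad S_i=V_0\,\Pi(D_i\times D_i),\qquad T_i=V_0\sum_{j\ne i}\Pi(D_i\times D_j).$$
Since $f$ is the first marginal of $V(x)\,d\Pi$, estimates (19)–(21) yield
$$\sigma_i=S_i+T_i+o(\varepsilon^\mu),\qquad\Big|\int_{D_i}xf\Big|+\int_{D_i}|x|^2f=o(\varepsilon^\mu).\tag{22}$$

### 5.3 The mass expansion

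Apply Lemma 1 with $X=\eta(x)x$, where $\eta\in C_c^\infty(D_i)$ is fixed and equals $1$ near $0$.

*Left side of (8).* The function $D_XG$ is bounded, and it vanishes unless one variable lies in $D_i$. On $D_i\times D_i$,
$$D_XG=-\frac1{2\pi}+(\text{a linear function of }(x,y))+O(|x|^2+|y|^2).$$
On $D_i\times D_j$ with $j\ne i$, we have $D_XG=x\cdot\nabla_xG(0,y)+O(|x|^2)$. By (20) and (22), the left side of (8) is $-\sigma_i^2/4\pi+o(\varepsilon^\mu)$.

*Right side of (8).* Write
$$Y=V_0\,x+(\nabla V(0)\cdot x)\,x+\widetilde Y,\qquad|\nabla\widetilde Y|\le C|x|^2.$$
It follows that $\operatorname{div}Y-2V_0$ and $D_Y\log|x-y|-V_0$ are negligible. So is $D_Y\log(ab^{-\mu})$, because $ab^{-\mu}\in C^{1,1}$. Thus $\Theta-(4-\mu)V_0$ is negligible on $D_i\times D_i$.

On $D_i\times D_j$ with $j\neq i$ we have $\Theta=2V_0+O(|x|)$, and symmetrically on $D_j\times D_i$. Also $\Theta$ is bounded, and it vanishes unless one variable lies in $D_i$. By (19)–(22), the right side of (8) is
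$$-2S_i-\frac2\lambda T_i+o(\varepsilon^\mu)=-2\sigma_i-\frac{2\mu}{4-\mu}T_i+o(\varepsilon^\mu).$$

Equating the two sides gives
$$\frac{\sigma_i}{4\pi}(\sigma_i-8\pi)=\frac{2\mu}{4-\mu}T_i+o(\varepsilon^\mu).$$
Since $\sigma_i\to8\pi$ and $T_i=O(\varepsilon^\mu)$, we obtain
$$\sigma_i-8\pi=\frac\mu{4-\mu}T_i+o(\varepsilon^\mu).$$
Summing over $i$ and using (18)–(20) proves (4). If $m\ge2$, the sum in (4) is at least $\varepsilon^\mu/C$, so $\rho_n>8\pi m$ for large $n$. ∎

## 6. Proof of Theorem A

**Part 1.** Suppose solutions are unbounded while $\rho_n$ stays in a compact subset of $\mathcal R_m$. By Theorem B, a subsequence of $\rho_n$ converges to a positive multiple of $8\pi$. This forces $m\ge1$ and $\rho_n\to8\pi(m+1)$, with $m+1\ge2$ blow-up points. Then (4) gives $\rho_n>8\pi(m+1)$ for large $n$, a contradiction.

**Part 2.** By part 1 and homotopy invariance, $d_\rho$ is constant on $\mathcal R_m$. So we may assume $\rho\notin8\pi\mathbb N$. By Proposition 2, the solutions of $(E^t_\rho)$ are then bounded uniformly in $t\in[0,1]$.

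We have $k^t\le Cd^{-\mu}$, and $k^t$ depends continuously on $t$, uniformly away from the diagonal. So the nonlinearity is a continuous map $[0,1]\times E\to L^\infty(M)$ that is bounded on bounded sets. Composing with the Green operator gives a compact homotopy.

Therefore $d_\rho$ equals the degree of the classical problem with $h=1$. By the theorem of Chen and Lin [CL3] recalled in Section 1.1, this is $\binom{m-\chi(M)}m$. As usual, elliptic regularity shows that the degree is the same in $E$ as in Hölder spaces.

**Part 3.** If $\chi(M)\le0$ or $m=0$, then $d_\rho\ge1$ and a solution exists. It remains to treat closed $M$, with $V=1$ and $m\ge1$. By part 1, the set of solvable parameters is relatively closed in $\mathcal R_m$. So it suffices to solve $(E_\rho)$ for almost every $\rho$ in each interval $[\rho_1,\rho_2]\subset(8\pi m,8\pi(m+1))$.

On $\mathcal H=\{u\in H^1(M):\int u=0\}$ consider
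$$J_\rho(u)=\frac12\int|\nabla u|^2-\frac\rho{2\lambda}\log Z(u),\qquad J^0_\rho(u)=\frac12\int|\nabla u|^2-\rho\log\int e^u .$$
By the Moser–Trudinger inequality, $u\mapsto e^{\lambda u}$ is compact from $\mathcal H$ to every $L^q$, $q<\infty$. Hence $\log Z$ is $C^1$ with compact gradient, and the critical points of $J_\rho$ solve $(E_\rho)$.

Let $M_m$ be the compact space of probability measures $\sigma=\sum_{i=1}^mt_i\delta_{x_i}$. Put
$$\phi_{\Lambda,\sigma}=\log\sum_i\frac{t_i\Lambda^2}{(1+\Lambda^2d(\cdot,x_i)^2)^2},\qquad\Phi_\Lambda(\sigma)=\phi_{\Lambda,\sigma}-\int\phi_{\Lambda,\sigma}.$$
We use the following facts about the classical functional, valid for $8\pi m<\rho<8\pi(m+1)$ [D, M]:

- $M_m$ is not contractible.
- $J^0_\rho\circ\Phi_\Lambda\to-\infty$ uniformly as $\Lambda\to\infty$.
- For some $L$ there is a continuous map $\Psi:\{J_\rho^0\le-L\}\to M_m$ such that $\Psi\circ\Phi_\Lambda$ is homotopic to the identity for all large $\Lambda$.

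Take $L$ and $\Psi$ for the parameter $\rho_2$. By Jensen's inequality, $J^0_\rho$ is nonincreasing in $\rho$.

The Hardy–Littlewood–Sobolev inequality gives $Z(u)\le C(\int e^u)^{2\lambda}$. On the test functions the reverse inequality holds. Indeed, $\int e^{\phi_{\Lambda,\sigma}}\le C$, while integrating over $B_{1/\Lambda}(x_i)\times B_{1/\Lambda}(x_i)$ for an index with $t_i\ge1/m$ gives $Z(\phi_{\Lambda,\sigma})\ge1/C$. Thus, for $\rho\in[\rho_1,\rho_2]$ and a constant $C_*$ independent of $\Lambda$,
$$J_\rho\ge J^0_{\rho_2}-C_*\ \text{ on }\mathcal H,\qquad J_\rho\circ\Phi_\Lambda\le J^0_{\rho_1}\circ\Phi_\Lambda+C_* .$$

Fix $\Lambda$ large, so that $J_\rho\circ\Phi_\Lambda\le-L-C_*-1$ for all these $\rho$. Let $\Gamma$ be the set of continuous extensions of $\Phi_\Lambda$ to the cone over $M_m$, with values in $\mathcal H$. No element of $\Gamma$ has its image in $\{J^0_{\rho_2}\le-L\}$, because composing it with $\Psi$ would contract $M_m$. Hence
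$$\inf_{\zeta\in\Gamma}\max J_\rho\circ\zeta\ \ge\ -L-C_*\ \ge\ \max J_\rho\circ\Phi_\Lambda+1 .$$

The class $\Gamma$ is independent of $\rho$, and $J_\rho/\rho$ depends on $\rho$ only through $\frac1{2\rho}\int|\nabla u|^2$. Struwe's monotonicity argument [S, DJLW] therefore gives a bounded Palais–Smale sequence at the min-max level for almost every $\rho$. Since $\log Z$ has compact gradient, a subsequence converges to a critical point.

**Part 4.** On the round sphere of area $1$ centred at $0\in\mathbb R^3$, take $k=e^{\lambda(x_3+y_3)}|x-y|^{-\mu}$ and the conformal field $X=\nabla x_3$. Here $G=-\frac1{2\pi}\log|x-y|+\text{const}$, and
$$D_X\log|x-y|=\tfrac14\big(\operatorname{div}X(x)+\operatorname{div}X(y)\big).$$
So (8) reads
$$\frac\rho{8\pi}\int f\operatorname{div}X=\int f\operatorname{div}X+\int f\,|\nabla x_3|^2 .$$
This is impossible for $\rho=8\pi$.

On the unit disc with $V=a=1$, repeat the integration by parts of Lemma 1 with $X=x$, keeping the boundary term. With Rellich's identity and the Cauchy–Schwarz inequality, we get
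$$-2\rho+\frac1\lambda\int_{\partial M}f=\int f\,x\cdot\nabla u=-\frac12\int_{\partial M}|\nabla u|^2\le-\frac{\rho^2}{4\pi}.$$
Since $f>0$, this forces $\rho<8\pi$. ∎

**Remark.** If $\chi(M)<0$, the degree jumps at every $8\pi m$. So sequences as in Theorem B exist for every $m\ge1$ and every $\mu\in(0,2)$.

## 7. Proof of Theorem C

For solutions of (2), Hölder's inequality gives
$$\int_{B_s(x)\cap\Omega}e^{\lambda u}\le Cs^{\mu/2},\qquad\int_{\Omega\setminus B_s(x)}\frac{e^{\lambda u(y)}}{|x-y|^\mu}\,dy\le Cs^{-\mu/2}.\tag{23}$$
We need the usual selection of a bubble, as in [G2, Section 4].

**Lemma 4.** Let $u_n$ solve (2) in $B_r(\xi_n)$ with the uniform bounds of Theorem C, and suppose $u_n(\xi_n)\to\infty$. Along a subsequence there are critical points $x_n\in B_{r/2}(\xi_n)$ with $u_n(x_n)\ge u_n(\xi_n)$ such that
$$v_n:=u_n(x_n+\varepsilon_n\,\cdot)-u_n(x_n)\to U\quad\text{in }C^1_{\rm loc},$$
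where $V_n(x_n)e^{2\lambda u_n(x_n)}\varepsilon_n^{4-\mu}=\gamma$. In particular, $\liminf\int_{B_r(\xi_n)}(-\Delta u_n)\ge8\pi$.

*Proof.* Let $z_n$ maximize $u_n(x)+2\log(r/2-|x-\xi_n|)$, and put $s_n=r/2-|z_n-\xi_n|$. Then $u_n(z_n)\ge u_n(\xi_n)$ and $s_n^2e^{u_n(z_n)}\to\infty$. Also $u_n\le u_n(z_n)+2\log2$ on $B_{s_n/2}(z_n)$.

Rescale at $z_n$ as in the statement. The rescaled functions vanish at $0$ and are locally bounded above. By (23), their Laplacians are locally bounded. By Harnack's inequality and elliptic estimates, a subsequence converges in $C^1_{\rm loc}$. By (23) and Fatou's lemma, the limit satisfies the hypotheses of the classification.

Now take $x_n$ to be the maximum point over a fixed rescaled ball containing both $0$ and the maximum point of the limit. ∎

**Proof of part 1.** Suppose $u_n(\xi_n)+\inf_\omega u_n\to\infty$ with $\xi_n\in K$. Then $u_n(\xi_n)\to\infty$. Apply Lemma 4 with a fixed $r<\operatorname{dist}(K,\partial\omega)$, and put $R_n=r/(2\varepsilon_n)$. On $B_{R_n}$, the function $v_n$ solves an equation of the form (2) with uniform bounds. Its coefficient is $\gamma\alpha_n$, where $\alpha_n(y)=V_n(x_n+\varepsilon_ny)/V_n(x_n)$.

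Let $\bar v_n(s)$ be the mean of $v_n$ on $\partial B_s$, and put
$$\sigma_n(s)=\int_{B_s}(-\Delta v_n),\qquad W_n(s)=\bar v_n(s)+4\log s .$$
Then $sW_n'(s)=(8\pi-\sigma_n(s))/2\pi$. Since $u_n(x_n)=2\log R_n+O(1)$, we have
$$u_n(\xi_n)+\inf_\omega u_n\le W_n(R_n)+C .$$
Let $L=L_n\le R_n$ be the largest radius with $\sigma_n(L)\le8\pi$. Then $L\to\infty$ and $W_n(R_n)\le W_n(L)$. It suffices to bound $W_n(L)$ from above. We do this by applying Proposition 3 on $B_\ell$, where $\ell=L/\log L$.

First, $v_n\le C$ on $B_{L/2}$. Otherwise, along a subsequence, $v_n(y_n)\to\infty$ at points $y_n\in B_{L/2}$, and necessarily $|y_n|\to\infty$. Lemma 4 on $B_1(y_n)$ would then give $\sigma_n(L)\ge16\pi-o(1)$. So (H3) holds.

By (23), the function $H_n=(-\Delta v_n)\mathbf 1_{B_{L/4}}$ satisfies $H_n\le Ce^{\lambda v_n}\le C$ on $B_{L/4}$. The function $v_n-PH_n$ is harmonic in $B_{L/4}$ and vanishes at $0$. By (11) it is at most $C\log L$. Harnack's inequality and the gradient estimate give
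$$|\nabla(v_n-PH_n)|\le C/\ell\quad\text{on }B_{2\ell}.$$
We have $\int H_n\le8\pi$, $v_n\to U$ in $C^1_{\rm loc}$, and $4\lambda>2$. So (12) gives $e^{\lambda v_n}\le C\langle y\rangle^{-2}$ on $B_{2\ell}$. This has two consequences on $B_\ell$.

- Since $H_n\le C\ell^{-2}$ on $B_{2\ell}\setminus B_\ell$, we have $|\nabla P(H_n\mathbf 1_{\{|z|>\ell\}})|\le C/\ell$. This gives (H2).
- Together with (23), it shows that the Riesz potential of $e^{\lambda v_n}\mathbf 1_{\{|z|>\ell\}}$ is $O(\ell^{-\mu/2})$. Since $\varepsilon_n\le C/\ell$, this gives (H1) with $\theta=\min(\tau,\mu/2)$.

Proposition 3 yields $W_n(\ell)\le C$ and $\sigma_n(\ell)\ge8\pi-C\ell^{-\theta}$. As $\sigma_n$ is increasing,
$$W_n(L)\le C+C\ell^{-\theta}\log(L/\ell)\le C .$$
This is the desired contradiction. ∎

**Proof of part 2.** Let $f_n=-\Delta u_n$, and let $d\Pi_n=|x-y|^{-\mu}e^{\lambda u_n(x)}e^{\lambda u_n(y)}dx\,dy$ on $\Omega\times\Omega$. By the Hardy–Littlewood–Sobolev inequality, $\Pi_n$ has bounded mass and $\int_{B_R\setminus B_r}f_n\to0$ for each $r>0$. So along a subsequence $f_n\mathbf 1_{B_R}\rightharpoonup\sigma\delta_0$, and $\sigma>0$ by Lemma 4.

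By Green's formula and the oscillation bound,
$$u_n+\frac1{2\pi}\int_{B_R}\log|\cdot-y|\,f_n(y)\,dy$$
has bounded gradient on $B_{3R/4}$. Hence, for $X$ supported in $B_{R/2}$, identity (8) holds with $G=-\frac1{2\pi}\log|x-y|$, up to an error $O(\sup|X|)$. Its proof differentiates $u_n$ and $V_n$ only on the support of $X$.

Step 2 of Proposition 2 now applies, with (23) in place of (9), and gives $\sigma=8\pi$. This value does not depend on the subsequence. By (23), $f_n$ is locally bounded in $B_R\setminus\{0\}$. So (H1)–(H3) hold for the rescaling of $u_n$ on $B_{R/2}(x_n)$, exactly as in Section 5.1. Proposition 3 gives (3). ∎
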